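# On adjoint bundles along degenerate fibers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\varphi:X\to Z$ be a projective morphism with connected fibers, $(X,\Delta)$ a klt pair, $L$ a $\varphi$-ample line bundle and $F$ a fiber of dimension at most $d$. We prove that an adjoint bundle $K_X+\Delta+dL$ can have a base point on $F$ only if the general fiber has dimension $d$ and $F$ is irreducible of degree one. Thus reducible fibers and fibers of jumping dimension carry no base points, whatever the degrees of their components. This settles the boundary case of relative base point freeness for Fano–Mori contractions. As an application we describe the scheme theoretic fibers of flat del Pezzo fibrations over bases of any dimension. Examples show that the hypotheses are needed.

## Introduction.

By a *contraction* we mean a projective morphism $\varphi:X\to Z$ of normal complex varieties with $\varphi_*\mathcal O_X=\mathcal O_Z$. A line bundle $M$ is *$\varphi$-spanned* at a point if the map $\varphi^*\varphi_*M\to M$ is onto at that point. Let $L$ be a $\varphi$-ample line bundle. The local study of $\varphi$ usually begins with the spannedness of some adjoint bundle $K_X+mL$, which allows one to cut the fibers by divisors and argue by induction.

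When $Z$ is a point and $X$ is smooth of dimension $n$, Fujita [Fu1] conjectured that $K_X+(n+1)L$ is spanned. This was proved in low dimensions in [Re], [E-L], [Ka] and [Y-Z]. After the quadratic bound of [A-S] and the linear bound of [Ha], it was recently proved in general in [OA]. In the relative setting one asks for bounds which involve only the dimension of the fiber, and Takayama [Ta] obtained a quadratic one.

Sharp relative results have been available when $K_X+rL$ is $\varphi$-trivial. Andreatta and Wiśniewski [A-W] showed that $L$ is then spanned along a fiber $F$ if $\dim F<r+1$, and also if $\dim F=r+1$ and $\varphi$ is birational. See [Fj] for log canonical pairs. This leaves contractions of fiber type with $\dim F=r+1$, where base points do occur. The case includes all del Pezzo fibrations and the first jumping fibers of conic and quadric fibrations. To our knowledge it was understood only in special situations, notably del Pezzo fibrations over curves ([Mo], [Fu2], [Co]) and contractions of smooth fourfolds onto threefolds ([Kac]).

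Here we settle this boundary case, and we do so for arbitrary adjoint bundles $K_X+dL$ with $d=\dim F$. The difficulty is that on a $d$-fold of degree one the bundle $K+dL$ need not be spanned, while a degenerate fiber may break into components which all have degree one. An argument confined to one component therefore cannot succeed.

The paper has six sections. Section 1 contains the tools concerning valuations and thresholds. In Section 2 we estimate the number of conditions which a valuation imposes on sections. Section 3 gives examples.

In Section 4 we prove a criterion for spannedness which compares the minima of an exponential sum taken in two different degrees. In Section 5 we verify the criterion by studying the fiber near a log canonical center. Section 6 contains the applications.

Our results can be summarized as follows.

**Theorem.** *Let $\varphi:X\to Z$ be a contraction, $(X,\Delta)$ a klt pair, $L$ a $\varphi$-ample line bundle and $d\ge1$ an integer.*

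**(A)** *Let $F$ be a fiber of dimension at most $d$, with its reduced structure. Let $M$ be a line bundle such that $M-(K_X+\Delta+dL)$ is $\varphi$-nef. Then $M$ is $\varphi$-spanned at every point of $F$, except possibly when*
$$\dim X-\dim Z=d,\qquad F\text{ is irreducible},\qquad L^d\cdot F=1.\tag{$*$}$$

**(B)** *Suppose that $\Delta=0$, that $\varphi$ is flat of relative dimension $d\ge2$, and that $K_X+(d-1)L$ is the pull-back of a line bundle on $Z$. Let $\delta$ be the $L$-degree of the general fiber. Then $L$ is $\varphi$-spanned if $\delta\ge2$ and $\varphi$-very ample if $\delta\ge3$. Every scheme theoretic fiber, including the reducible and non-reduced ones, is as in the table.*

| $\delta$ | fiber |
|---|---|
| $2$ | a quartic in $\mathbf P(1^{d+1},2)$, which is a double cover of $\mathbf P^d$ |
| $3$ | a cubic in $\mathbf P^{d+1}$ |
| $4$ | a complete intersection of two quadrics in $\mathbf P^{d+2}$ |
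| $5$ | the zero scheme in $\mathbf P^{d+3}$ of the $4\times4$ Pfaffians of a skew $5\times5$ matrix of linear forms |
| $\ge6$ | an intersection of quadrics in $\mathbf P^{d+\delta-2}$ with the graded Betti numbers of an elliptic normal curve of degree $\delta$ |

For $\delta=1$ all fibers in (B) are integral, so Fujita's theory of del Pezzo varieties [Fu3] applies to them. Part (A) also covers $d>\dim F$, and $Z$ a point with $L^d\ge2$, but its main content is the equality case with components of degree one.

Several ingredients of (2.5) and Section 4 come from [OA], where $X$ is smooth and projective. These are the minimization of an exponential sum over bases and valuations, the use of flags for semicontinuity, the tangential variation estimated by Brunn–Minkowski, and the boundary divisor read off from the gradient at a minimum. Moving the point goes back to [A-S]. Since our setting is singular and relative, we prove what we need of these. The equality case rests on two further steps: the comparison of degrees in (4.3), and Lemma (2.4), through which a distant part of the fiber contributes to the estimate.

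## 0. Notation and assumptions.

We work over $\mathbf C$. A pair $(X,B)$ consists of a normal variety and an effective $\mathbf Q$-divisor with $K_X+B$ $\mathbf Q$-Cartier. For singularities of pairs we follow [K-M]. The following assumptions are in force in Sections 1, 2, 4 and 5.

The map $\varphi:X\to Z$ is a contraction with $Z$ affine, the pair $(X,\Delta)$ is klt, and $L$ is $\varphi$-ample. We fix a closed point $z\in Z$ with ideal $\mathfrak m_z$, the reduced fiber $F$ over $z$, and an integer $d\ge\max(1,\dim F)$. We put $n=\dim X$ and $e=n-\dim Z\le d$. We assume that $\dim Z\ge1$ and $n\ge2$. This is harmless for (A), since we may multiply $X$ and $Z$ by an affine space.

Choose $k$ so that, for $H=kL$, the ring
$$R=\bigoplus_{l\ge0}R_l,\qquad R_l=H^0(X,lH),$$
is generated by $R_1$ over $R_0$. Put $t=(d+1)/k$. A subvariety $W\subset F$ of dimension $c$ has $H^c\cdot W\ge k^c$.

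The letter $C$ denotes a positive constant which may change from line to line. It never depends on the section considered or on the degrees $l,m$.

## 1. Valuations and thresholds: definitions and basic tools.

(1.0) All valuations are quasi-monomial, and the trivial one is allowed. Thus $v$ is given by a log resolution $Y\to X$ with a simple normal crossing (snc) divisor $\sum E_i$, a component $T$ of $E_1\cap\dots\cap E_a$, and positive real weights $u_1,\dots,u_a$. We call $v$ *divisorial* if it is nontrivial and the weights are rational. Its *center* on $X$ is the closed image of $T$. We write $\mathrm{Val}_p$ for the set of valuations whose center contains the closed point $p$.

The log discrepancy for a pair $(X,B)$ is denoted by $A_B(v)$, and for a log smooth pair $(Y,E)$ by $A_{Y,E}(v)$. Given a log resolution of $(X,B)$, the *retraction* of $v$ is the monomial valuation with weights $v(E_i)$. It agrees with $v$ on divisors whose pull-back is supported on $\sum E_i$. Its log discrepancy is not larger, and its center contains that of $v$. See [J-M].

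We use three standard results.

**Theorem (1.1). (Nadel vanishing, [La, 9.4])** *Let $(X,B)$ be a pair and $M$ a line bundle with $M-(K_X+B)$ $\varphi$-ample. Then $H^1(X,M\otimes\mathcal J(X,B))=0$. In particular, $M$ is $\varphi$-spanned at every isolated point of the non-klt locus of $(X,B)$.*

**Theorem (1.2). (Connectedness, [K-M, 5.48])** *Let $\pi:Y\to X$ be a resolution and $G$ an snc $\mathbf Q$-divisor with $\pi_*G$ effective and $-(K_Y+G)$ $\pi$-nef. Then the union of the components of $G$ with coefficient at least $1$ is connected near each fiber of $\pi$.*

**Proposition (1.3). (Semicontinuity)** *Let $(X,B)$ be klt on an open set $U$, and let $(\mathfrak c_y)_{y\in P}$ be an algebraic family of nonzero ideals on $X$. For every $a$, the set of $(p,y)\in U\times P$ with $\mathrm{lct}_p(X,B;\mathfrak c_y)\le a$ is closed.*

Indeed, this set is constructible by generic log resolution, and it is stable under specialization by inversion of adjunction.

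The next two lemmas are estimates of Izumi type; compare [B-F-J].

**Lemma (1.4).** *Let $\pi:Y\to X$ be a projective resolution such that $\pi^{-1}(F)$ is an snc divisor. Let $w$ be a divisorial valuation with center in $F$. Then*
$$\mathrm{mult}_q(\pi^*s)\le C\,(l+w(s))$$
*for all $0\ne s\in R_l$ and all $q\in\pi^{-1}(F)$.*

**Proof.** Multiplicities do not drop under pull-back. So we may assume that $w$ is the order along one of the components $D_i$ of $\pi^{-1}(F)$. Write $\mathrm{div}(\pi^*s)=\sum j_iD_i+G$, where $G$ contains no $D_i$, and let $\mathcal A$ be very ample on $Y$. Then
$$0\le G\cdot D_i\cdot\mathcal A^{n-2}=\Big(l\pi^*H-\sum_h j_hD_h\Big)\cdot D_i\cdot\mathcal A^{n-2}.$$
This bounds by $C(l+j_i)$ both the degree of $G_{|D_i}$ and every $j_h$ such that $D_h$ meets $D_i$. As $\pi^{-1}(F)$ is connected, all these numbers are at most $C(l+w(s))$. Finally, for $q\in D_i$ the multiplicity of $G$ at $q$ is at most the degree of $G_{|D_i}$. ∎

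**Lemma (1.5).** *Let $E$ be a reduced snc divisor on a smooth variety $Y$, and let $q$ be a point of the center of $v$ on $Y$. Take coordinates $(\xi,\zeta)$ at $q$ with $E=\{\prod\xi_i=0\}$. If $\xi^\alpha\zeta^\beta$ occurs in the Taylor series of $f\in\mathcal O_{Y,q}$, then*
$$v(f)\le v(\xi^\alpha)+(|\alpha|+|\beta|)\,A_{Y,E}(v).$$

**Proof.** Take a log resolution of $(Y,E)$ on which $v$ is monomial. Its logarithmic Jacobian $J$ has $v(J)=A_{Y,E}(v)$. Let $\partial$ be one of the fields $\xi_i\partial/\partial\xi_i$ or $\partial/\partial\zeta_j$. By Cramer's rule $J\partial$ is a logarithmic vector field on the resolution, and such fields do not decrease $v$. So $\partial$ lowers $v$ by at most $A_{Y,E}(v)$.

The operator $\xi^\alpha\partial_\xi^\alpha\partial_\zeta^\beta$ is a product of $|\alpha|+|\beta|$ operators of the form $\partial-\mathrm{const}$. It sends $f$ to $\xi^\alpha$ times a unit. ∎

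**Corollary (1.5.1).** *For every divisorial $w$ with center in $F$ there is a constant $C$ such that*
$$v(s)\le C\,A_\Delta(v)\,(l+w(s))$$
*for all $0\ne s\in R_l$ and all $v$ whose center meets $F$.*

**Proof.** On a log resolution $Y$ as in (1.4), the crepant boundary of $(X,\Delta)$ is at most $(1-\epsilon)E$, with $E$ reduced snc and $\epsilon>0$. Hence $A_\Delta(v)\ge\epsilon A_{Y,0}(v)$. Now apply (1.5) with the empty divisor, and then (1.4). ∎

## 2. Counting sections.

(2.0) For a subspace $V\subset R_l$ put $V^{v\ge\lambda}=\{s\in V:v(s)\ge\lambda\}$, and set
$$h^v_\lambda(l)=\dim_{\mathbf C}R_l/R_l^{v\ge\lambda}.$$
If the center of $v$ lies in $F$, this number is finite and nondecreasing in $l$. A basis of a finite dimensional $V$ is *adapted* to $v$ if each $V^{v\ge\lambda}$ is spanned by a part of it.

The growth of $h^v_\lambda$ is governed by the dimension of the fiber.

**Lemma (2.1).** *There is an integer $l_0$ such that, for all $v$ with center in $F$, all $\lambda$ and all $l_0<l\le l'$,*
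$$h^v_\lambda(l)\ge\Big(\frac{l-l_0}{l'}\Big)^d\,h^v_\lambda(l').$$

**Proof.** Choose $y_0,\dots,y_d\in R_1$ without common zero on $F$. There is $l_0$ such that $R_l=\mathfrak m_zR_l+\sum y_iR_{l-1}$ for $l>l_0$. By Nakayama's lemma, the $\mathbf C[y]$-module $\bigoplus_{l\ge l_0}R_l/R_l^{v\ge\lambda}$ is generated in degree $l_0$. Passing to initial terms, we see that it has the Hilbert function of a sum of quotients of $\mathbf C[y]$ by monomial ideals, shifted by $l_0$.

Let $h$ be the Hilbert function of one such quotient. Count the pairs $(y^\alpha,i)$ with weight $\alpha_i$, where $y^\alpha$ is a nonzero monomial of degree $j+1$. Division by $y_i$ shows that $(j+1)h(j+1)\le(j+d+1)h(j)$. So $h(j)/\binom{j+d}{d}$ is nonincreasing, and the lemma follows. ∎

**Lemma (2.2).** *Let $w$ be divisorial with center in $F$. For all $l\ge1$ and $j>0$ there is a subspace of $R_l$ of dimension at least $C^{-1}j^{n-e}\min(l,j)^e$ whose nonzero elements all have $w\le j$.*

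**Proof.** The restriction of $w$ to $\mathbf C(Z)$ is nontrivial, hence divisorial [B-H-J, Lemma 4.1]. So $\mathrm{gr}_wR_0$ has transcendence degree $n-e$, while $\mathrm{gr}_wR$ has transcendence degree $n+1$. Choose homogeneous $f_0,\dots,f_n\in R$ with algebraically independent initial forms, such that $f_0\in R_1$, $w(f_0)=0$ and $f_1,\dots,f_{n-e}\in R_0$.

Take the span of the monomials of degree $l$ in which $f_1,\dots,f_{n-e}$ have exponents at most $j/C$, and $f_{n-e+1},\dots,f_n$ have exponents at most $\min(l,j)/C$. ∎

Let $w$ be divisorial with center $W\subset F$ of dimension $c$. Let $\mathfrak a_j$ be the ideal sheaf $\{w\ge j\}$, and let $N_w(j)$ be the length of $\mathcal O_{X,W}/\mathfrak a_j$. By [E-L-S] and [Cu] the limits
$$\mathrm{vol}(w)=\lim_{j\to\infty}\frac{(n-c)!\,N_w(j)}{j^{n-c}}=\lim_{j\to\infty}\frac{\mathrm{mult}(\mathfrak a_j\mathcal O_{X,W})}{j^{n-c}}$$
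exist, agree and are positive. We put $\omega(w)=\mathrm{vol}(w)\,(H^c\cdot W)/c!$.

**Lemma (2.3).** *For every $\theta>0$ there is $C$ such that, for all $l\ge1$ and $j>0$,*
$$h^w_j(l)\le(1+\theta)\,\omega(w)\,\frac{j^{n-c}}{(n-c)!}\,(l+Cj)^c+C(l+j)^{n-1}.$$

**Proof.** Choose $p$ so that $\mathfrak a=\mathfrak a_p$ has multiplicity at most $(1+\theta)\mathrm{vol}(w)p^{n-c}$ along $W$. Let $P$ be the exceptional divisor of the blow-up of $\mathfrak a$, and choose an integer $C_0$ with $\mathcal O_P(1)+C_0H$ ample. By Fujita vanishing, for $i\gg0$ and $l'\ge C_0i$ we have
$$h^0(\mathfrak a^i/\mathfrak a^{i+1}\otimes l'H)=\chi(\mathcal O_P(i)\otimes l'H).$$
This is a polynomial of total degree at most $n-1$, and of degree at most $c$ in $l'$. The coefficient of $i^{n-c-1}l'^{\,c}$ is
$$\frac{\mathrm{mult}(\mathfrak a\mathcal O_{X,W})\,(H^c\cdot W)}{(n-c-1)!\,c!}.$$
Put $i_1=\lceil j/p\rceil$ and $l'=l+C_0i_1$. Then $h^w_j(l)\le h^w_j(l')\le h^0(\mathcal O_X/\mathfrak a^{i_1}\otimes l'H)$, and we sum over $i<i_1$. ∎

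In the opposite direction, one gains a term of top order as soon as $W$ is not the whole fiber.

**Lemma (2.4).** *Let $W$ be a component of $F$ of dimension $d$. There are constants $l_2$, $C_1>0$ and $\epsilon_1\ge0$, with $\epsilon_1>0$ if $F\ne W$, which have the following property. For all $l\gg0$ and all divisorial $w$ with center $W$ and $A_\Delta(w)\le1$,*
$$h^w_j(l)\ge N_w(j)\,(H^d\cdot W)\binom{l-l_2+d}{d}+\begin{cases}\epsilon_1l^n&\text{if }j\ge C_1l,\\0&\text{otherwise.}\end{cases}$$

**Proof.** Choose $y_0,\dots,y_d\in R_1$ without common zero on $W$. If $F\ne W$, choose them so that all vanish at a point $x'\in F\setminus W$. This is possible because $H$ is $\varphi$-very ample.

The field $K=\mathbf C(y_1/y_0,\dots,y_d/y_0)$ is contained in $\mathcal O=\mathcal O_{X,W}$, and $[\mathbf C(W):K]=H^d\cdot W$. As $W$ is a component of $F$, the $K$-algebra $\mathcal O/\mathfrak m_z\mathcal O$ is finite dimensional. The $K$-subalgebra spanned by $\bigcup_lR_l/y_0^l$ therefore contains the inverses of its elements which are units, so it is the whole algebra. Hence $R_{l_2}/y_0^{l_2}$ spans $\mathcal O/\mathfrak m_z\mathcal O$ over $K$ for some $l_2$.

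Now $R_{l_2}$ is an $R_0$-module and $\mathfrak m_z$ is nilpotent in $\mathcal O/\mathfrak a_j$. So the same elements span $\mathcal O/\mathfrak a_j$ over $K$, for every $w$ and $j$. Take $N_w(j)(H^d\cdot W)$ sections $g_i\in R_{l_2}$ which give a $K$-basis. The sections $g_iy^\alpha$ with $|\alpha|=l-l_2$ are linearly independent modulo $R_l^{w\ge j}$. This gives the first term.

Suppose that $F\ne W$, and let $w'$ be the order along a prime divisor over $X$ with center $x'$. All the $g_iy^\alpha$ lie in $R_l^{w'\ge l-l_2}$. By (1.5.1) we have $w(s)\le C(l+w'(s))$, with $C$ independent of $w$. So for $j\ge2Cl$ the space $R_l^{w\ge j}$ also lies in $R_l^{w'\ge l-l_2}$. We may therefore add $h^{w'}_{l-l_2}(l)$ to our estimate. By (2.2) this is at least $\epsilon_1l^n$ for $l\gg0$. ∎

(2.5) **Tangential variation.** Let $v$ have center $W\subset F$ of dimension $c\ge1$, and let $(X,B)$ be a pair. Present $v$ as in (1.0) on a log resolution of $(X,B)$. Let $q$ be a general point of $T$, with image $p\in W$. Then $W$ is smooth at $p$ and $T\to W$ is smooth at $q$.

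Choose coordinates $(\xi,\zeta,\tau)$ at $q$ as follows. The $\xi_i$ are equations of $E_1,\dots,E_a$. The functions $\zeta_1,\dots,\zeta_c$ come from $X$ and restrict to coordinates of $W$ at $p$. For $\varepsilon>0$, let $v_\varepsilon$ be the monomial valuation with weights $u$ on $\xi$, $\varepsilon$ on $\zeta$ and $0$ on $\tau$. Its center is $p$, and
$$A_B(v_\varepsilon)=A_B(v)+c\varepsilon.$$

**Proposition (2.5.1).** *For every $\eta\in(0,1)$ there is an integer $l_1$, independent of $v$ and $W$, with the following property. Every finite dimensional $V\subset R_m$ has a basis $(s_i)$ adapted to $v$ such that $v_\varepsilon(s_i)=v(s_i)+\varepsilon b_i$ for small $\varepsilon$, with $b_i\ge0$, and*
$$\sum_{v(s_i)<\lambda}b_i\ \ge\ (1-\eta)\,ck\sum_{l=0}^{m-l_1}h^v_\lambda(l)$$
*whenever $V\to R_m/R_m^{v\ge\lambda}$ is onto.*

**Proof.** Order the monomials $\xi^\alpha\zeta^\beta\tau^\gamma$ first by $u\cdot\alpha$, then by $|\beta|$, then lexicographically. Attach to a section the exponent of its least monomial, and let $\Gamma_l$ be the set of exponents obtained from $R_l$. Then $h^v_\lambda(l)$ is the number of elements of $\Gamma_l$ with $u\cdot\alpha<\lambda$. Take a basis of $V$ with distinct exponents, and let $b_i$ be the value of $|\beta|$ for $s_i$. If $V\to R_m/R_m^{v\ge\lambda}$ is onto, this basis realizes all elements of $\Gamma_m$ with $u\cdot\alpha<\lambda$.

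Fix $(\alpha,\gamma)$ and put $U_l=\{\beta:(\alpha,\beta,\gamma)\in\Gamma_l\}\subset\mathbf N^c$. It is enough to prove that
$$\sum_{\beta\in U_m}|\beta|\ge(1-\eta)\,ck\sum_{l\le m-l_1}|U_l|.\tag{2.5.2}$$

A section which does not vanish identically on $W$ has an exponent of the form $(0,\beta,0)$. Let $Q_l$ be the set of these $\beta$. Then $U_l+Q_j\subset U_{l+j}$. Very ampleness shows that $Q_1$ contains $0$ and the unit vectors, so $Q_c\supset\{0,1\}^c$.

Moreover, $|Q_l|$ is the Hilbert function of $W$. By general projection, the homogeneous coordinate ring of $W$ contains a free module over a polynomial ring in $c+1$ variables, with one generator in each degree less than $H^c\cdot W$. Hence $|Q_l|\ge k^c(l-k^c)^c/c!$ for $l\ge k^c$.

The Brunn–Minkowski inequality, applied to unions of unit cubes, gives
$$|U+Q+\{0,1\}^c|^{1/c}\ge|U|^{1/c}+|Q|^{1/c}$$
for finite nonempty $U,Q\subset\mathbf Z^c$. Fix $j$ with $k(j-d-k^d)\ge(1-\eta)kj\ge d+1$, and put $l_1=2j$. The function $\rho(l)=(c!\,|U_l|)^{1/c}$ is nondecreasing, and
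$$\rho(l+j)\ge\rho(l)+(1-\eta)kj\qquad\text{if }U_l\ne\emptyset.$$

Let $l\le m-l_1$ run through one residue class modulo $j$, with $U_l\ne\emptyset$. The intervals $[\rho(l),\rho(l)+(1-\eta)kj]$ have disjoint interiors. They lie in $[0,\rho_0]$, where $\rho_0=\max(0,\rho(m)-c-1)$. Integrating $r^c$ over them and summing over the $j$ classes, we get
$$(1-\eta)\,k\,c!\sum_{l\le m-l_1}|U_l|\le\frac{\rho_0^{c+1}}{c+1}.$$

Among subsets of the positive orthant with given volume, a standard simplex minimizes the integral of the sum of the coordinates. Applied to $U_m+[0,1]^c$, this gives
$$\sum_{\beta\in U_m}|\beta|\ge\frac{c}{c!}\max\Big(0,\ \frac{\rho(m)^{c+1}}{c+1}-\frac{\rho(m)^c}{2}\Big)\ge\frac c{c!}\cdot\frac{\rho_0^{c+1}}{c+1}.$$
The last two inequalities prove (2.5.2). ∎

## 3. Base points: examples.

**Example (3.1).** The exception $(*)$ occurs. On a $\mathbf P^d$-bundle with $L=\mathcal O(1)$, the bundle $K_X+dL$ has no sections on the fibers. On a trivial family of del Pezzo $d$-folds of degree one it has one base point on each fiber.

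The coefficient $d$ cannot be replaced by $d-1$ on jumping or on reducible fibers. Take the blow-up of a point in $\mathbf C^{d+1}$, or the universal family of $d$-dimensional quadrics. In both cases $K_X+dL$ is $\varphi$-trivial.

**Example (3.2).** In $(*)$ the degree of $F$ cannot be replaced by that of the general fiber. Let $G=\mathbf Z/\delta$ act on an elliptic curve $E$ by translations and faithfully on $\mathbf C$ by scalars. Put $X=(E\times\mathbf C)/G$ and $Z=\mathbf C/G$. Let $L$ be the pull-back of a line bundle of degree one on $E/G$.

Both $X$ and $Z$ are smooth, and the general fiber has degree $\delta$. But $K_X+L$ has degree one on the elliptic curve $F=E/G$, so it has a base point there.

**Example (3.3).** Flatness is needed in (B). Let $G=(\mathbf Z/3)^2$ act on $\mathbf P^2$ through the Heisenberg group, and on $\mathbf C^N$ through an embedding $G\subset SL_N$. Put $X=(\mathbf P^2\times\mathbf C^N)/G$ and $Z=\mathbf C^N/G$.

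Then $X$ is Gorenstein canonical, and $\varphi$ is an equidimensional del Pezzo fibration of degree $9$. The central fiber $F=\mathbf P^2/G$ has degree one. Sections of $-K_X$ restrict on $\mathbf P^2\times\{0\}$ to invariant cubics. These form the Hesse pencil, which has base points.

**Example (3.4).** The universal family of cubic surfaces is flat and has smooth total space. It has fibers consisting of three planes, to which (A) applies. It also has triple planes, which satisfy $(*)$. This is why (B) needs an additional argument.

## 4. Comparing two degrees.

(4.0) Fix $x\in F$ and a pair $(X,B)$ which is klt near $x$. Write $A=A_B$, and choose $s_0\in R_1$ with $s_0(x)\ne0$. For a subspace $V\subset R_l$ put
$$S_m(V,v)=\int_0^\infty\dim\big(V/V^{v\ge m\lambda}\big)\,e^{-\lambda}\,d\lambda\ \in[0,\infty].$$
This increases with $V$. If $V$ has a finite basis $(s_i)$, then $S_m(V,v)\le\sum e^{-v(s_i)/m}$, with equality when the basis is adapted to $v$. For $V\subset R_m$ put
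$$\Phi_V(v)=\frac{A(v)}t+\log S_m(V,v),\qquad\Phi=\Phi_{R_m}.$$
The space $R_m$ is infinite dimensional, so we begin by truncating it.

**Lemma (4.1).** *Fix $m$, a real number $K$ and $\eta>0$. There are a finite dimensional $V\subset R_m$ containing $s_0^m$ and a number $\Lambda$ such that every $v\in\mathrm{Val}_x$ with $\Phi_V(v)\le K$ has the following properties.*

*(a) The center of $v$ lies in $F$.*

*(b) For $0\le l\le m$, the space $V\cap s_0^{m-l}R_l$ maps onto $s_0^{m-l}R_l$ modulo sections of value at least $m\Lambda$.*

*(c) $\sum_{l=0}^m\int_\Lambda^\infty h^v_{m\lambda}(l)\,e^{-\lambda}d\lambda\le\eta$.*

*In particular $\Phi(v)\le\Phi_V(v)+\eta$.*

**Proof.** Let $g$ run through a finite set of nonzero generators of $\mathfrak m_z$, and take an integer $N>2e^K$. We require $V$ to contain $s_0^mg^i$ for $0\le i\le N$.

For $v\in\mathrm{Val}_x$ the initial forms of the $g^i$ are linearly independent. This is clear if $v(g)>0$. If $v(g)=0$, then $g$ is nonconstant on the center, because it vanishes at $x$. Thus $\Phi_V(v)\le K$ implies $\sum_{i\le N}e^{-iv(g)/m}\le e^K$. It follows that $v(\mathfrak m_z)\ge a_0:=(m\log2)/N$, which gives (a).

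Now $h^v_{m\lambda}(l)\le\dim R_l/\mathfrak m_z^{\lceil m\lambda/a_0\rceil}R_l$, and the right side grows polynomially in $\lambda$. So (c) holds for some $\Lambda$ independent of $v$ and $V$. To obtain (b), add to $V$ the spaces $s_0^{m-l}V_l$, where $V_l\subset R_l$ is finite dimensional and maps onto $R_l/\mathfrak m_z^{\lceil m\Lambda/a_0\rceil}R_l$. The last claim follows because $S_m(V,v)\ge1$. ∎

**Lemma (4.2).** *Let $V\subset R_m$ be finite dimensional and contain $s_0^m$. Then $\Phi_V$ attains a minimum $\mu$ on $\mathrm{Val}_x$. If $W$ is a subvariety through $x$, then $\Phi_V\ge\mu$ on $\mathrm{Val}_p$ for very general $p\in W$.*

**Proof.** For a basis $\mathbf s=(s_i)$ of $V$ put
$$\Phi_{\mathbf s}(v)=\frac{A(v)}t+\log\sum e^{-v(s_i)/m},$$
so that $\Phi_V=\min_{\mathbf s}\Phi_{\mathbf s}$. Take a log resolution of $B$, of the divisors of the $s_i$ and of the ideal of $x$. By retraction, it suffices to minimize $\Phi_{\mathbf s}$ on the finitely many cones of weights attached to strata whose image contains $x$. There $\Phi_{\mathbf s}$ is continuous and at least $A/t$, so it has a minimum.

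This minimum depends only on the discrepancies, the orders of the $s_i$ and the incidences of the divisors. By generic simultaneous resolution and noetherian induction on the variety of bases, finitely many such sets of data suffice. Hence $\mu$ is attained.

Let $U$ be the klt locus of $(X,B)$. Consider rational numbers $a>0$ and $\lambda_1\ge\lambda_2\ge\dots\ge0$ with $\lambda_1>0$ and
$$a/t+\log\sum e^{-\lambda_i/m}<\mu.$$
Let $P(a,\lambda)$ be the set of $p\in U$ for which some $v\in\mathrm{Val}_p$ and some basis satisfy $A(v)\le a$ and $v(s_i)\ge\lambda_i$ for all $i$. It does not contain $x$.

For a complete flag $(V_i)$ in $V$ with base ideals $\mathfrak b_i$, put $\mathfrak c=\sum_{\lambda_i>0}\mathfrak b_i^{N/\lambda_i}$, where $N$ is sufficiently divisible. Then $p\in P(a,\lambda)$ if and only if $\mathrm{lct}_p(X,B;\mathfrak c)\le a/N$ for some flag. The flag variety is proper, so $P(a,\lambda)$ is closed in $U$ by (1.3).

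The trivial valuation shows that $\mu\le\log\dim V$. So every $p\in U$ with $\inf_{\mathrm{Val}_p}\Phi_V<\mu$ lies in one of these countably many closed sets. None of them contains $W\cap U$. ∎

**Corollary (4.2.1).** *Let $W$ be a subvariety through $x$. If for very general $p\in W$ there is $v\in\mathrm{Val}_p$ with $\Phi(v)\le K$, then $\inf_{\mathrm{Val}_x}\Phi\le K$.*

**Proof.** Take $V$ as in (4.1). By (4.2) the minimum of $\Phi_V$ on $\mathrm{Val}_x$ is at most $K$. Hence $\inf\Phi\le K+\eta$ for every $\eta>0$. ∎

For rational $\sigma\in(0,1]$ and $\sigma m\in\mathbf N$ we define
$$\mu_m(\sigma)=\inf_{v\in\mathrm{Val}_x}\Big(\frac{A(v)}t+\log\frac{S_m(R_{\sigma m},v)}{\sigma^dm^n}\Big).$$
Limits in $m$ are taken over multiples of the denominator of $\sigma$.

**Proposition (4.3).** *Suppose that $\limsup_m\mu_m(1)<\liminf_m\mu_m(\sigma)$ for some rational $\sigma\in(0,1)$. Then there is an effective $\mathbf Q$-divisor $D\sim_{\mathbf Q}d'L$ with $d'<d$ such that $x$ is an isolated point of the non-klt locus of $(X,B+D)$.*

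**Proof.** *Step 1: the choice of $m$ and $V$.* Take $\epsilon_0>0$ such that $\mu_m(\sigma)\ge\mu_m(1)+3\epsilon_0$ for $m\gg0$. If $v\in\mathrm{Val}_x$ has center in $F$ and $\Phi(v)\le\inf\Phi+\epsilon_0$, then
$$S_m(R_{\sigma m},v)\ge e^{2\epsilon_0}\sigma^dS_m(R_m,v).$$
Choose $0<\eta<\min(\epsilon_0,1/2)$ with $5\eta\le(e^{2\epsilon_0}-1)\sigma^{d+1}$, and let $l_1$ be given by (2.5.1). Apply (2.1) with $l'=\sigma m$ when $l\le\sigma m$, and with $l'=m$ otherwise. This gives
$$\sum_{l\le m-l_1}S_m(R_l,v)\ge m\,S_m(R_m,v)\Big(\frac{1+(e^{2\epsilon_0}-1)\sigma^{d+1}}{d+1}-o(1)\Big),$$
where $o(1)$ does not depend on $v$. Fix $m>d$ so large that the last factor is at least $(1+4\eta)/(d+1)$.

Take $V$ and $\Lambda$ from (4.1) with $K=\inf\Phi$. Let $v$ be a minimizer of $\Phi_V$ on $\mathrm{Val}_x$. Then $\Phi_V(v)\le K$, so the preceding estimate applies to $v$. By (4.1)(c),
$$\sum_{l\le m-l_1}\int_0^\Lambda h^v_{m\lambda}(l)\,e^{-\lambda}d\lambda\ \ge\ \frac{1+3\eta}{d+1}\,m\,S_m(V,v).\tag{4.3.1}$$

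*Step 2: the center of $v$ is $x$.* Suppose that the center $W\subset F$ has dimension $c\ge1$. For general $p\in W$ take $v_\varepsilon$ and the basis $\mathbf s$ of (2.5.1). By (4.1)(b) and (4.3.1),
$$\sum b_ie^{-v(s_i)/m}=\int_0^\infty\Big(\sum_{v(s_i)<m\lambda}b_i\Big)e^{-\lambda}d\lambda\ge(1-\eta)(1+3\eta)\frac ct\,m\,S_m(V,v).$$
So the derivative of $\Phi_{\mathbf s}(v_\varepsilon)$ at $\varepsilon=0$ is at most $\frac ct\big(1-(1-\eta)(1+3\eta)\big)<0$. Thus $\Phi_V(v_\varepsilon)<\Phi_V(v)$ for small $\varepsilon$, which contradicts (4.2).

*Step 3: a divisor of degree less than $d$.* Choose a basis $\mathbf s$ of $V$ adapted both to $v$ and to the filtration by the spaces $V\cap s_0^jR_{m-j}$. Write $s_i=s_0^{j_i}s_i'$ with $j_i\le m$ maximal. Put
$$\lambda_i=v(s_i),\qquad p_i=\frac{e^{-\lambda_i/m}}{S_m(V,v)},\qquad D_0=\frac tm\sum p_i\,\mathrm{div}(s_i').$$
Then $\sum p_i=1$. By (4.1)(b) and (4.3.1),
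$$\sum p_ij_i=\sum_{j\ge1}\frac{S_m(V\cap s_0^jR_{m-j},v)}{S_m(V,v)}\ge\frac{1+3\eta}{d+1}\,m.$$
Since $tH=(d+1)L$, we get $D_0\sim_{\mathbf R}d_0L$ with $d_0\le d-3\eta$.

*Step 4: $(X,B+D_0)$ is log canonical at $x$.* Take a log resolution of $B$ and of the divisors of the $s_i$. Let $\Sigma$ be the complex of cones of weights attached to the strata whose image contains $x$. The retraction of $v$ is again a minimizer, with the same values on the $s_i$. So we may assume that $v\in\Sigma$. Put
$$\mathcal M=\{w\in\Sigma:A(w)=A(v)\text{ and }w(s_i)=\lambda_i\text{ for all }i\},$$
$$\ell(w)=A(w)-w(D_0).$$
The function $\ell$ is linear on each cone, and $\ell/t$ is the differential of $\Phi_{\mathbf s}$ at every point of $\mathcal M$. These points minimize $\Phi_{\mathbf s}$. Therefore $\ell=0$ on $\mathcal M$, and $\ell\ge0$ on every closed cone which meets $\mathcal M$.

Now consider
$$\psi(w)=A(w)-A(v)\min_{\lambda_i>0}\frac{w(s_i)}{\lambda_i}.$$
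If $w\ne0$ and $\psi(w)\le0$, we can rescale $w$ so that $w(s_i)\ge\lambda_i$ for all $i$ and $A(w)\le A(v)$. Minimality then forces $w\in\mathcal M$. So on the compact slice $\Sigma_1=\{A=1\}$ we have $\psi\ge0$, with equality exactly on $\mathcal M_1=\mathcal M/A(v)$.

Choose an open neighborhood $\mathcal U$ of $\mathcal M_1$ in $\Sigma_1$ with $\ell\ge0$ on its closure. For rational $\lambda_i'$ slightly smaller than $\lambda_i/A(v)$, the function
$$\psi'(w)=A(w)-\min_{\lambda_i>0}w(s_i)/\lambda_i'$$
is negative on $\mathcal M_1$ and positive on $\Sigma_1\setminus\mathcal U$.

Suppose that $\ell(w_1)<0$ for some $w_1\in\Sigma_1$. For small $\varepsilon>0$, the function $g=(1-\varepsilon)\ell+\varepsilon\psi'$ is negative at $w_1$ and on $\mathcal M_1$, and positive on $\partial\mathcal U$. It is the log discrepancy function of
$$\big(X,\ B+(1-\varepsilon)D_0,\ \mathfrak c^{\varepsilon/N}\big),$$
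where $N$ is sufficiently divisible and $\mathfrak c$ is generated by local equations of the $s_i^{N/\lambda_i'}$. The inequalities are strict, so they persist when we perturb the coefficients to rational numbers.

Blow up strata until $\mathfrak c$ becomes invertible. This subdivides $\Sigma$ so that $g$ is linear on each cone. There are vertices with $g\le0$ both inside and outside $\mathcal U$. No edge joins two such vertices on opposite sides, since $g>0$ on $\partial\mathcal U$. This contradicts (1.2) over the point $x$. Hence $\ell\ge0$ on $\Sigma$, as claimed.

*Step 5.* We have $\ell(v)=0$, and the center of $v$ is $x$. Let $G$ be a general member of $|H|$ through $x$, and put
$$D=(1-\varepsilon)D_0+\frac\eta kG.$$
For small $\varepsilon>0$ the valuation $v$ has negative log discrepancy for $(X,B+D)$. By Step 4 and Bertini's theorem, this pair is klt in a punctured neighborhood of $x$. The class of $D$ is at most $(d-2\eta)L$. A small perturbation makes the coefficients rational. ∎

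## 5. The fiber near a log canonical center.

(5.0) Fix $x\in F$ and let $c_0=\mathrm{lct}_x(X,\Delta;\mathfrak m_z\mathcal O_X)$. Take $N>c_0$ general elements $g_i\in\mathfrak m_z$ and put
$$\Gamma=\frac{c_0}N\sum\varphi^*\mathrm{div}(g_i)\sim_{\mathbf Q}0.$$
The pair $(X,\Delta+\Gamma)$ is log canonical but not klt at $x$, and it is klt outside $F$.

For rational $\kappa\in[0,1]$, let $A_\kappa$ be the log discrepancy for $B_\kappa=\Delta+(1-\kappa)\Gamma$. On $\mathrm{Val}_x$ we have
$$A_\kappa(v)=A_0(v)+\kappa\,v(\Gamma)\ge\kappa A_\Delta(v),\qquad A_0(v)\ge0.$$
We apply Section 4 to $B=B_\kappa$ for small $\kappa>0$. The numbers $\mu_m$ now depend on $\kappa$, but the constants $C$ below do not.

**Proposition (5.1).** *Suppose that $e<d$, or that some log canonical center of $(X,\Delta+\Gamma)$ through $x$ has dimension less than $d$. Then the hypothesis of (4.3) holds for some $\kappa$.*

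**Proof.** Choose a divisorial $w\in\mathrm{Val}_x$ with $A_0(w)=0$ and $w(\Gamma)=1$, whose center has dimension $c$ with $\min(c,e)<d$. We have $A_\kappa(w/\kappa)=1$. Evaluating at $w/\kappa$ and using (2.3), we get
$$\limsup_m\mu_m(1)\le(n-c)\log\kappa+C.$$

Let $\sigma=\kappa\sigma'$ with $\sigma'\in(0,1)$ rational. Take $v\in\mathrm{Val}_x$ and write $a=A_\kappa(v)$. Apply (2.2) with $l=\sigma m$ and $j=\kappa m/(1+a)$. By (1.5.1), on the resulting subspace
$$v\le C\frac a\kappa(l+j)\le Cm(a\sigma'+1).$$
Hence
$$S_m(R_{\sigma m},v)\ge C^{-1}(\sigma')^{e}\,(\kappa m)^n\,(1+a)^{-n}\exp(-Ca\sigma').$$
If $C\sigma'\le1/(2t)$, then $a/t-Ca\sigma'-n\log(1+a)$ is bounded below. Therefore
$$\liminf_m\mu_m(\sigma)-\limsup_m\mu_m(1)\ge(d-c)\log\frac1\kappa+(d-e)\log\frac1{\sigma'}-C.$$
This is positive when $\kappa$ and $\sigma'$ are small. ∎

(5.2) From now on assume that $e=d$ and that every log canonical center through $x$ has dimension $d$. One of these centers is contained in all the others [Ka, Prop. 1.5]. So there is only one, and it is a component $W$ of $F$. The two sides in (4.3) now have the same order of magnitude, and we need sharp constants.

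Let $\pi:Y\to X$ be a log resolution of $(X,\Delta+\Gamma)$ as in (1.4). Let $E$ be the sum of the prime divisors $E_i\subset Y$ with $x\in\pi(E_i)$ and $A_0(E_i)=0$. Denote by $\mathcal W$ the set of divisorial valuations $w\in\mathrm{Val}_x$ which are monomial along a stratum of $E$ and have $w(\Gamma)=1$.

Every $w\in\mathcal W$ has center $W$ and satisfies $A_0(w)=0$ and $A_\Delta(w)=1$. The sum of its weights is bounded below by a positive constant, and hence so is $w(\mathfrak m_z)$. Since $\mathfrak m_z\mathcal O_{X,W}$ has finite colength, $\omega(w)$ is bounded above on $\mathcal W$, say by $\bar\omega$.

**Lemma (5.2.1).** *For every $\theta>0$ there are a finite set $\mathcal W_\theta\subset\mathcal W$ and a constant $C_\theta$ with the following property. For each $v\in\mathrm{Val}_x$ there is $w\in\mathcal W_\theta$ such that, for all $l$ and all $0\ne s\in R_l$,*
$$v(s)\le(1+\theta)\,v(\Gamma)\,w(s)+C_\theta\,A_0(v)\,(l+w(s)).$$

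**Proof.** Let $T\subset E_1\cap\dots\cap E_a$ be a stratum of $E$ which meets $\pi^{-1}(x)$, and put $\gamma_i=\mathrm{ord}_{E_i}\Gamma>0$. By compactness we can choose finitely many positive rational vectors $u$ with $u\cdot\gamma=1$, such that every $u'\ge0$ with $u'\cdot\gamma\le1$ satisfies $u'\le(1+\theta)u$ for one of them. Let $\mathcal W_\theta$ consist of the corresponding valuations, for all such $T$.

Let $q$ be a point over $x$ in the center of $v$ on $Y$. Near $q$, the coefficients of the crepant boundary outside $E$ are less than $1$. As in (1.5.1), this gives $A_{Y,E}(v)\le CA_0(v)$. If $q\notin E$, the claim follows from (1.5) and (1.4) for any $w\in\mathcal W_\theta$.

Otherwise let $T$ be the smallest stratum of $E$ through $q$. Since $\sum v(E_i)\gamma_i\le v(\Gamma)$, some $w\in\mathcal W_\theta$ has weights $u$ along $T$ with $v(E_i)\le(1+\theta)v(\Gamma)u_i$. The initial form of $s$ with respect to $w$ is a nonzero section of
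$$\bigoplus_{u\cdot\alpha=w(s)}\mathcal O_T\Big(l\pi^*H-\sum\alpha_iE_i\Big).$$
Take a nonzero component, indexed by $\alpha$. Then $|\alpha|\le C_\theta w(s)$. As $T$ is projective, this component has multiplicity at most $C(l+|\alpha|)$ at $q$. So the Taylor series of $s$ contains a monomial $\xi^\alpha\zeta^\beta$ with $|\beta|\le C(l+|\alpha|)$. Now apply (1.5). ∎

Let $\epsilon_1$ and $C_1$ be the constants of (2.4), which do not depend on $\theta$. Put $\omega_\theta=\min_{w\in\mathcal W_\theta}\omega(w)$. For $0\le\theta\le1/4$ and $\epsilon\ge0$ define
$$\Psi(\theta,\epsilon)=\min_{b>0}\Big(\frac{(1-2\theta)b}t+\log\big(b^{d-n}+\epsilon\exp(-C_1b)\big)\Big).$$
Since $n>d$, the minimum exists. The function $\Psi$ is continuous, and it is strictly increasing in $\epsilon$.

**Lemma (5.3).** *For $0<\theta\le1/4$ and all sufficiently small $\kappa$,*
$$\liminf_m\mu_m(\kappa)\ge(n-d)\log\kappa+\log\omega_\theta+\Psi(\theta,\epsilon_1/\bar\omega).$$

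**Proof.** Assume that $\kappa C_\theta\le\min(1,\theta/t)$, and put $l=\kappa m$. The trivial valuation has $S_m(R_l,v)=\infty$, so let $v\in\mathrm{Val}_x$ be nontrivial. Put $a=A_\kappa(v)$ and $b=(1+\theta)a$. By (5.2.1) there is $w\in\mathcal W_\theta$ such that, on $R_l$,
$$\frac vm\le\frac{bw}l+\frac{\theta a}t.$$
Therefore
$$\frac at+\log\frac{S_m(R_l,v)}{\kappa^dm^n}\ge(n-d)\log\kappa+\frac{(1-2\theta)b}t+\log\frac{S_l(R_l,bw)}{l^n}.$$
By (2.4) and the definition of $\mathrm{vol}(w)$,
$$\frac{S_l(R_l,bw)}{l^n}\ge(1-o(1))\,\omega(w)\,b^{d-n}+\epsilon_1\exp(-C_1b)$$
as $l\to\infty$, uniformly for $b$ bounded above.

We also have $N_w(j)\ge C^{-1}j^{n-d}$ for all $j>0$ and $w\in\mathcal W_\theta$. So the left side of the last display is at least $C^{-1}b^{d-n}$ for all $b$, and large $b$ do not affect the infimum. Since $\omega_\theta\le\omega(w)\le\bar\omega$, the lemma follows. ∎

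**Lemma (5.4).** *There is $\epsilon_2\ge0$, independent of $\theta$ and positive if $L^d\cdot W\ge2$, such that*
$$\limsup_{\kappa\to0}\ \limsup_m\big(\mu_m(1)-(n-d)\log\kappa\big)\le\log\omega_\theta+\Psi(0,0)-\epsilon_2.$$

**Proof.** Take $w\in\mathcal W_\theta$ with $\omega(w)=\omega_\theta$. Let $b$ compute $\Psi(0,0)$, and put $a=b/\kappa$. Then $A_\kappa(aw)=b$. By (2.3),
$$\limsup_{a\to\infty}\ \limsup_m\frac{a^{n-d}S_m(R_m,aw)}{m^n}\le\omega(w).$$
This proves the inequality with $\epsilon_2=0$.

Suppose now that $L^d\cdot W\ge2$, so that $g=(H^d\cdot W)^{1/d}>k$. Let $p\in W$ be very general. Then all the $\mathcal O_W$-modules $\mathfrak a_j/\mathfrak a_{>j}$ attached to $w$ are free at $p$, say of rank $r_j$. Consider the valuation $v=(aw)_\varepsilon$ of (2.5), which has $A_\kappa(v)=b+d\varepsilon$.

The ideal $\mathfrak a_j\cdot(\zeta)^i$ has $v$-value at least $aj+\varepsilon i$. Filtering by the $\mathfrak a_j$, we obtain for every $j_0\ge0$
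$$h^v_{m\lambda}(m)\le h^w_{j_0}(m)+\sum_{j_0\le j<m\lambda/a}r_j\binom{\lceil(m\lambda-aj)/\varepsilon\rceil+d}{d}.$$
Take $j_0=m\max(0,\lambda-\varepsilon g)/a$. We use (2.3) for the first term, and $\sum_{j'<j}r_{j'}=N_w(j)$ for the second. This gives
$$\limsup_{a\to\infty}\ \limsup_m\frac{a^{n-d}h^v_{m\lambda}(m)}{m^n}\le\omega(w)\int_0^\lambda\frac{y^{n-d-1}}{(n-d-1)!}\min\Big(1,\frac{\lambda-y}{\varepsilon g}\Big)^ddy.$$

We integrate this against $e^{-\lambda}d\lambda$. The limits may be taken under the integral, because $v\ge aw$ and (2.3) provides a dominating function. The right side is a convolution, so the previous bound $\omega(w)$ gets multiplied by
$$\int_0^\infty\min\Big(1,\frac\lambda{\varepsilon g}\Big)^de^{-\lambda}d\lambda=1-\frac{d\,g}{d+1}\,\varepsilon+O(\varepsilon^2).$$
Meanwhile $A_\kappa/t$ has increased by $dk\varepsilon/(d+1)$. As $g>k$, a small $\varepsilon$ depending only on $d,k,g$ yields a net gain $\epsilon_2>0$. The bounds do not depend on $p$, so (4.2.1) transfers them to $x$. ∎

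(5.5) **Proof of part (A).** Let $x\in F$ and suppose that $(*)$ fails. We claim that the hypothesis of (4.3) holds for some $B_\kappa$.

By (5.1) we may assume that we are in the situation of (5.2). Then $F\ne W$ or $L^d\cdot W\ge2$, so $\epsilon_1>0$ or $\epsilon_2>0$. In either case $\Psi(0,\epsilon_1/\bar\omega)>\Psi(0,0)-\epsilon_2$. Fix $\theta>0$ so small that
$$\Psi(\theta,\epsilon_1/\bar\omega)>\Psi(0,0)-\epsilon_2.$$
For small $\kappa$, Lemmas (5.3) and (5.4) give $\limsup_m\mu_m(1)<\liminf_m\mu_m(\kappa)$. This proves the claim.

Let $D\sim_{\mathbf Q}d'L$ be given by (4.3). The divisor
$$M-(K_X+B_\kappa+D)\sim_{\mathbf Q}\big(M-(K_X+\Delta+dL)\big)+(d-d')L$$
is $\varphi$-ample. By (1.1), $M$ is $\varphi$-spanned at $x$. ∎

## 6. Fano–Mori contractions and del Pezzo fibrations.

We begin with the boundary case of the theorem of [A-W].

**Corollary (6.1).** *Let $\varphi:X\to Z$ be a contraction, $(X,\Delta)$ a klt pair and $L$ a $\varphi$-ample line bundle. Assume that $K_X+\Delta+rL\sim_{\mathbf Q,\varphi}0$ for an integer $r\ge1$. Let $F$ be a fiber with $\dim F\le r+1$.*

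*(a) $L$ is $\varphi$-spanned along $F$, except possibly when the general fiber has dimension $r+1$ and $F$ is irreducible with $L^{r+1}\cdot F=1$.*

*(b) If the general fiber has dimension at most $r$, then $L$ is $\varphi$-very ample near $F$.*

**Proof.** Part (a) is (A) with $M=L$ and $d=r+1$.

For (b), shrink $Z$ so that $L$ is spanned and all fibers have dimension at most $r+1$. We claim that $R^i\varphi_*((1-i)L)=0$ for all $i>0$. For $i\le r$ this is Kawamata–Viehweg vanishing, and for $i>r+1$ it holds by dimension. For $i=r+1$ the sheaf is torsion free by Kollár's theorem [Ko, 10.15], and it is generically zero.

Thus $L$ is $0$-regular over $Z$ with respect to itself. By [La, 1.8] the algebra $\bigoplus_l\varphi_*(lL)$ is generated in degree one. ∎

For instance, let $X$ be Gorenstein canonical of any dimension, with $-K_X$ $\varphi$-ample and general fiber a curve. Then $-K_X$ is $\varphi$-very ample near every fiber of dimension at most two.

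(6.2) For the rest of the section the assumptions are those of part (B). Let $X_z$ be a scheme theoretic fiber, let $F$ be its reduction, and put $R_z=\bigoplus_lH^0(X_z,lL)$.

**Lemma (6.2.1).** *The sheaves $\varphi_*(lL)$, $l\ge0$, are locally free and commute with base change. The ring $R_z$ is Gorenstein of dimension $d+1$, with $a$-invariant $1-d$, and its part of degree zero is $\mathbf C$.*

**Proof.** We have $R^i\varphi_*(lL)=0$ for $i>0$ and $l>1-d$. By flatness this gives the first claim, and also $H^i(X_z,lL)=0$ in the same range.

Since $X$ is Gorenstein and $\varphi$ is flat, $X_z$ is Gorenstein, with dualizing sheaf $(1-d)L$. By Serre duality, $H^i(X_z,lL)=0$ for $i<d$ and $l<0$. The two ranges cover all $l$. So $R_z$ is Cohen–Macaulay, with canonical module $R_z(1-d)$. ∎

**Proposition (6.3).** *If $\delta\ge2$, then $L$ is $\varphi$-spanned.*

**Proof.** By (6.1) we may assume that $F$ is irreducible with $L^d\cdot F=1$. We slice by members of $|L|$ as in [A-W], using the following result of Andreatta and Tasin [A-T, Prop. 3.3]. Suppose that $X$ is klt, that $K_X+rL$ is $\varphi$-trivial with $r>0$, and that $F$ is an irreducible fiber of dimension less than $r+3$. Then, locally over $Z$, the general member of $|L|$ is a klt variety which does not contain $F$.

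In our case such a member cuts a Cartier divisor on the irreducible Cohen–Macaulay scheme $X_z$. So it is flat over $Z$ near $z$. Its fibers are connected, and its reduced fiber over $z$ is again irreducible of degree one. Sections of $L$ on it extend to $X$, because $R^1\varphi_*\mathcal O_X=0$.

After $d-1$ steps we obtain $d-1$ sections of $L$ whose common zero scheme on $X_z$ is a curve $T$. By (6.2.1) they form a regular sequence in $R_z$, and the quotient is a two dimensional Gorenstein ring with $a$-invariant $0$. Hence
$$\omega_T\simeq\mathcal O_T,\qquad H^0(\mathcal O_T)=\mathbf C,\qquad\deg L_{|T}=\delta,$$
and sections of $L$ on $T$ extend to $X$.

By [C-F-H-R, Thm. 1.1], a line bundle on a projective Cohen–Macaulay curve is spanned if it has degree at least $2p_a(T')$ on every generically Gorenstein subcurve $T'$. For $T'=T$ this holds because $p_a(T)=1$ and $\delta\ge2$.

For a proper subcurve, $H^1(\mathcal O_{T'})$ is dual to $\mathrm{Hom}(\mathcal O_{T'},\mathcal O_T)$. This group is zero, since a nonzero constant is not annihilated by the ideal of $T'$. So $p_a(T')\le0$. Therefore $L$ is spanned on $T$, and hence along $F$. ∎

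(6.4) **Proof of part (B).** Let $\delta\ge2$. By (6.3) and (6.2.1), $d+1$ general elements of degree one form a regular sequence in $R_z$. The quotient $\bar R$ is an Artinian Gorenstein algebra of length $\delta$ with socle in degree $2$. So its Hilbert function is $(1,\delta-2,1)$, and multiplication $\bar R_1\times\bar R_1\to\bar R_2$ is a perfect pairing.

If $\delta=2$, then $\bar R=\mathbf C[y]/(y^2)$ with $\deg y=2$. This gives the first row of the table.

If $\delta\ge3$, the pairing is nonzero, so $\bar R$ and $R_z$ are generated in degree one. By base change and Nakayama's lemma the same holds for $\bigoplus_l\varphi_*(lL)$. Thus $X$ embeds in the $\mathbf P^{d+\delta-2}$-bundle $\mathbf P(\varphi_*L)$.

A nondegenerate quadratic form over $\mathbf C$ is determined by its rank, so $\bar R$ depends only on $\delta$. In particular it is the Artinian reduction of an elliptic normal curve of degree $\delta$, and $X_z$ has the graded Betti numbers of that curve. This gives the remaining rows. For $\delta=5$ we use in addition the structure theorem of [B-E], by which a Gorenstein ideal of codimension three is generated by Pfaffians. ∎

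## References.

[A-S] Angehrn, U., Siu, Y.-T., Effective freeness and point separation for adjoint bundles, Invent. Math. **122** (1995), 291–308.

[A-T] Andreatta, M., Tasin, L., Local Fano–Mori contractions of high nef-value, Math. Res. Lett. **23** (2016); arXiv:1405.5353.

[A-W] Andreatta, M., Wiśniewski, J.A., A note on nonvanishing and applications, Duke Math. J. **72** (1993), 739–755.

[B-E] Buchsbaum, D., Eisenbud, D., Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3, Amer. J. Math. **99** (1977), 447–485.

[B-F-J] Boucksom, S., Favre, C., Jonsson, M., A refinement of Izumi's theorem, in *Valuation Theory in Interaction*, EMS 2014.

[B-H-J] Boucksom, S., Hisamoto, T., Jonsson, M., Uniform K-stability, Duistermaat–Heckman measures and singularities of pairs, Ann. Inst. Fourier **67** (2017), 743–841.

[C-F-H-R] Catanese, F., Franciosi, M., Hulek, K., Reid, M., Embeddings of curves and surfaces, Nagoya Math. J. **154** (1999), 185–220.

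[Co] Corti, A., Del Pezzo surfaces over Dedekind schemes, Ann. Math. **144** (1996), 641–683.

[Cu] Cutkosky, S.D., Multiplicities associated to graded families of ideals, Algebra Number Theory **7** (2013), 2059–2083.

[E-L] Ein, L., Lazarsfeld, R., Global generation of pluricanonical and adjoint linear series on smooth projective threefolds, J. Amer. Math. Soc. **6** (1993), 875–903.

[E-L-S] Ein, L., Lazarsfeld, R., Smith, K., Uniform approximation of Abhyankar valuation ideals in smooth function fields, Amer. J. Math. **125** (2003), 409–440.

[Fj] Fujino, O., A relative spannedness for log canonical pairs and quasi-log canonical pairs, arXiv:2004.00205.

[Fu1] Fujita, T., On polarized manifolds whose adjoint bundles are not semipositive, in *Algebraic Geometry, Sendai 1985*, Adv. Stud. Pure Math. **10** (1987), 167–178.

[Fu2] Fujita, T., On del Pezzo fibrations over curves, Osaka J. Math. **27** (1990), 229–245.

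[Fu3] Fujita, T., *Classification Theories of Polarized Varieties*, Cambridge Univ. Press 1990.

[Ha] Han, J., A linear bound for Fujita's freeness conjecture, arXiv:2609.01574.

[J-M] Jonsson, M., Mustaţă, M., Valuations and asymptotic invariants for sequences of ideals, Ann. Inst. Fourier **62** (2012), 2145–2209.

[Ka] Kawamata, Y., On Fujita's freeness conjecture for 3-folds and 4-folds, Math. Ann. **308** (1997), 491–505.

[Kac] Kachi, Y., Extremal contractions from 4-dimensional manifolds to 3-folds, Ann. Scuola Norm. Sup. Pisa **24** (1997), 63–131.

[Ko] Kollár, J., *Shafarevich Maps and Automorphic Forms*, Princeton Univ. Press 1995.

[K-M] Kollár, J., Mori, S., *Birational Geometry of Algebraic Varieties*, Cambridge Univ. Press 1998.

[La] Lazarsfeld, R., *Positivity in Algebraic Geometry I, II*, Springer 2004.

[Mo] Mori, S., Threefolds whose canonical bundles are not numerically effective, Ann. Math. **116** (1982), 133–176.

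[OA] OpenAI, Fujita's freeness conjecture, preprint, September 2026, github.com/openai/math.

[Re] Reider, I., Vector bundles of rank 2 and linear systems on algebraic surfaces, Ann. Math. **127** (1988), 309–316.

[Ta] Takayama, S., On relative base point freeness of adjoint bundle, Nagoya Math. J. **146** (1997), 185–197.

[Y-Z] Ye, F., Zhu, Z., On Fujita's freeness conjecture in dimension 5, Adv. Math. **371** (2020).
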